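\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{M}
\DeclareMathOperator{\I}{T}
\DeclareMathOperator{\Push}{Push}

\begin{document}

\title{Generating the Torelli group by merging curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Torelli group, bounding pair maps, band sums}

\begin{abstract}
We give a short proof of the Birman--Powell theorem that separating twists and bounding pair maps generate the Torelli group of a closed orientable surface. The main point is that when the components of an oriented multicurve in a primitive homology class are joined by bands to form one curve, the result is unique up to these generators. The proof uses no complexes of curves or cycles, and it is the same in every genus.
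\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus $g$, and let $\Mod(S)$ be its mapping class group. The \emph{Torelli group} $\I(S)$ consists of the mapping classes that induce the identity on $H_1(S)=H_1(S;\Z)$.

By a \emph{curve} we mean a simple closed curve. The effect on homology of the Dehn twist $T_c$ along a curve $c$ depends only on $\pm[c]$, and is trivial when $[c]=0$, that is, when $c$ separates $S$. This gives two kinds of elements of $\I(S)$. A \emph{separating twist} is a twist along a separating curve. A \emph{bounding pair map} is a product $T_c^{}T_d^{-1}$, where $c$ and $d$ are disjoint nonseparating curves with $[c]=\pm[d]$.

\begin{theorem}[Birman--Powell]
\label{main}
In every genus, separating twists and bounding pair maps generate $\I(S)$.
\end{theorem}

When $g\le 2$ the two curves of a bounding pair are parallel, so separating twists suffice. When $g\ge 3$ bounding pair maps suffice, by an observation of Johnson that we include as Proposition~\ref{lantern}.

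We know of three earlier proofs of the theorem.

\medskip
\noindent
\emph{Birman and Powell.} Birman \cite{birman} computed a presentation of $\mathrm{Sp}(2g,\Z)$, whose relators give normal generators for $\I(S)$. Powell \cite{powell} expressed these in terms of the two kinds of maps above. Both steps involve long calculations.

\medskip
\noindent
\emph{Putman.} The proof in \cite{putman} is an induction using the action of $\I(S)$ on the curve complex. It requires both this complex and its quotient by $\I(S)$ to be simply connected.

\medskip
\noindent
\emph{Hatcher and Margalit.} The proof in \cite{hm} is the simplest of the three and the closest to ours. It first constructs the complex of cycles of Bestvina, Bux and Margalit \cite{bbm} and shows that it is contractible. For $g\ge3$, paths in this complex are then deformed across $2$-cells so as to lower a weight function, until they lie in the complex of homologous curves. The latter complex is therefore connected, which gives the inductive step. In genus $2$ it is not connected, and this case has a separate proof using an action on a tree and the Farey diagram.

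\medskip
\noindent
\emph{The present proof.} Let $N\subset\I(S)$ be the subgroup generated by separating twists and bounding pair maps. Theorem~\ref{main} follows quickly from the next statement.

\begin{theorem}
\label{transitive}
If two oriented nonseparating curves in $S$ are homologous, then an element of $N$ takes one to the other.
\end{theorem}

To prove it, we consider all oriented $1$-manifolds in $S$ representing a given primitive class. Any one of them can be made connected by band sums, and we show by induction on the number of components that the $N$-orbit of the resulting curve does not depend on the bands. By Morse theory, this orbit then depends only on the homology class.

The idea of lowering a weight comes from \cite{hm}: our number of components is their weight, and our band sums correspond to their P-edges. Two changes make the argument shorter. First, we allow parallel and null-homologous components. The only moves needed are then saddles and births or deaths of circles, each of which changes the weight by exactly one. So there is no complex to construct or contract, and there are no edges of constant weight or of other types to remove. Second, we compare $N$-orbits of curves instead of joining curves by paths. The configuration that obstructs connectivity in genus $2$ is then disposed of by one twist, and the induction on genus can start at the sphere.

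Besides elementary surface topology and Morse theory, the proof of Theorem~\ref{main} uses only the standard description of point-pushing maps, stated in Section~\ref{sec:homologous}. Unlike \cite{hm}, it does not also show that the complex of homologous curves is connected, or that the genus $2$ Torelli group is free.

\medskip
\noindent
\emph{Outline of the paper.} Section~\ref{sec:merge} contains two elementary facts about band sums. Theorem~\ref{transitive} is proved in Section~\ref{sec:homologous}, where Lemma~\ref{unique} is the heart of the matter. In Section~\ref{sec:induct} we deduce Theorem~\ref{main}.

\section{Merging the components of a multicurve}
\label{sec:merge}

In this paper a \emph{multicurve} is any finite union of disjoint oriented curves in $S$. Components may be parallel or bound disks. The \emph{regions} of a multicurve $m$ are the connected surfaces obtained by cutting $S$ along $m$. Since $S$ is oriented, each component of $m$ has a left side and a right side, and each side is a boundary circle of one region.

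A \emph{merging arc} for $m$ is an embedded arc $\alpha$ that meets $m$ only in its endpoints, joins two different components, and approaches both from the left or both from the right. The band sum along $\alpha$ respects orientations and produces a homologous multicurve $m_\alpha$ with one component fewer. We call this operation a \emph{merge}.

\begin{center}
\begin{tikzpicture}[>=stealth,thick]
\draw[->] (0,0)--(3,0);
\draw[->] (3,1.2)--(0,1.2);
\draw[dashed] (1.5,0)--node[right]{$\alpha$}(1.5,1.2);
\node at (1.5,-0.45) {$m$};
\draw[->,rounded corners=6pt] (5,0)--(6.3,0)--(6.3,1.2)--(5,1.2);
\draw[->,rounded corners=6pt] (8,1.2)--(6.7,1.2)--(6.7,0)--(8,0);
\node at (6.5,-0.45) {$m_\alpha$};
\end{tikzpicture}
\end{center}

Call a region \emph{plain} if it contains no merging arc. Equivalently, it lies on the left of at most one component and on the right of at most one component. Thus a plain region is bounded either by one null-homologous curve or by two homologous curves, one having the region on its left and the other having it on its right.

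A class in $H_1(S)$ is \emph{primitive} if it is not of the form $ky$ with $k\ge2$. The class of a nonseparating curve is primitive, since some curve crosses it once. The first lemma is essentially the argument of Meeks and Patrusky \cite{mp} for the converse.

\begin{lemma}
\label{exists}
If a multicurve has no merging arc, then all its components are homologous. Hence every multicurve representing a primitive class can be reduced to a single curve by merges.
\end{lemma}

\begin{proof}
All regions are plain, so components bordering a common region are homologous. As $S$ is connected, all components are homologous. If their sum is primitive, there can be only one.
\end{proof}

The second lemma is standard; see \cite{irmer} for a closely related use of surfaces in $S\times\mathbb{R}$.

\begin{lemma}
\label{moves}
Any two homologous multicurves are related by a finite sequence of the following moves and their inverses: isotopies, merges, and deletions of a component that bounds a disk disjoint from the other components.
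\end{lemma}

\begin{proof}
Given a multicurve $m$, choose a smooth map $S\to S^1$ that wraps the fibers of a tubular neighborhood of $m$ once around the circle, from right to left, and is constant elsewhere. Then $m$ is the preimage of a regular value, say $1$. The class of this map in $[S,S^1]=H^1(S;\Z)$ is Poincar\'e dual to $[m]$. The maps given by two homologous multicurves are therefore joined by a smooth homotopy $S\times[0,1]\to S^1$, for which we may assume $1$ is a regular value. The preimage of $1$ is a transversely oriented surface in $S\times[0,1]$ running from one multicurve to the other.

Perturb this surface so that its height function is a Morse function with distinct critical values. The regular levels are multicurves, and they change by isotopy between critical values. At a minimum or maximum a small circle appears or disappears. At a saddle the level changes by a band surgery that respects orientations. If the band joins two components, this is a merge. Otherwise it splits one component into two, and is the inverse of a merge.
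\end{proof}

\section{Homologous curves}
\label{sec:homologous}

In this section we prove Theorem~\ref{transitive}. We will often use the fact that $T_c^{}T_d^{-1}\in N$ whenever $c$ and $d$ are disjoint and $[c]=\pm[d]$. Indeed, this is either a bounding pair map or a product of a separating twist and the inverse of one.

We also need two facts about a compact connected oriented surface $F$ with a disk $D$ in its interior, centered at a point $p$. Mapping classes fix the boundary pointwise, and $\Mod(F,p)$ denotes the mapping class group with $p$ fixed as well.

\begin{itemize}
\item[(P1)] Pushing $p$ around loops defines a homomorphism $\Push\colon\pi_1(F,p)\to\Mod(F,p)$, for a suitable order of multiplication of loops. Its image is the kernel of $\Mod(F,p)\to\Mod(F)$. For an embedded loop $\gamma$ we have $\Push(\gamma)=T_e^{}T_{e'}^{-1}$, where $e$ and $e'$ bound an annular neighborhood of $\gamma$.
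\item[(P2)] The natural map $\Mod(F-\operatorname{int}D)\to\Mod(F,p)$ is onto, and its kernel is generated by $T_{\partial D}$.
\end{itemize}

\noindent
See \cite[\S4.2 and Proposition~3.19]{fm}. The first fact is the part of the Birman exact sequence that needs no hypothesis on the Euler characteristic.

We begin with an easy case of Theorem~\ref{transitive}. The proof is adapted from the analysis of stabilizers in \cite[\S4]{hm}, including the choice of generators for the fundamental group; see also \cite{putman}.

\begin{lemma}
\label{dual}
Let $a$ be an oriented curve, and let $b$ and $b'$ be homologous oriented curves, each meeting $a$ transversely in one point. Then some element of $N$ is represented by a diffeomorphism that preserves $a$ and takes $b$ to $b'$.
\end{lemma}

\begin{proof}
After an isotopy preserving $a$, the curves $b$ and $b'$ agree near $a$. Cut $S$ along $a$ and cap one of the two boundary circles with a disk $D$ centered at $p$. This gives a surface $F$ with one boundary circle, in which $b$ and $b'$ extend to arcs from $\partial F$ to $p$. Let $\gamma$ be the loop that runs from $p$ back along $b$ and returns along $b'$. Retracting the first arc along itself and then extending it along the second shows that $\Push(\gamma)$ takes $b$ to $b'$.

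Since $[b]=[b']$, the loop $\gamma$ has algebraic intersection number zero with every curve in $F-D$. So it is null-homologous in $F$, and lies in the commutator subgroup of $\pi_1(F,p)$. View $F$ as a disk with $2g-2$ bands attached so that the ends of any two bands alternate around the disk. The cores of the bands generate $\pi_1(F,p)$. The commutator of any two of them is freely homotopic to the boundary of a one-holed torus, hence is conjugate to an embedded separating loop. These commutators normally generate the commutator subgroup. By (P1), then, $\Push(\gamma)$ is a product of twists $T_e^{\pm1}$ along curves $e$ that separate $F$, and we may take these curves disjoint from $D$.

Let $h$ be the same product of twists, performed in $S$. Then $h$ fixes $a$, and $h(b)$ is isotopic relative to $a$ to $T_a^k(b')$ for some $k$, where the power of $T_a$ accounts for rotation of $D$. Each curve $e$ either separates $S$ or cobounds a subsurface with $a$, so either $T_e$ or $T_e^{}T_a^{-1}$ lies in $N$. Since $T_a$ commutes with every $T_e$, we have $T_a^jh\in N$ for some $j$. This element preserves $a$ and takes $b$ to $T_a^{j+k}(b')$. It also acts trivially on homology, which forces $j+k=0$.
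\end{proof}

\begin{cor}
\label{disjoint}
Disjoint homologous nonseparating curves lie in the same $N$-orbit.
\end{cor}

\begin{proof}
The two curves cut $S$ into two pieces, each bordering both curves. So some curve $a$ crosses each of them once.
\end{proof}

Here is the main lemma.

\begin{lemma}
\label{unique}
Let $m$ be a multicurve representing a primitive class. All single curves obtainable from $m$ by merges lie in one $N$-orbit of isotopy classes of oriented curves.
\end{lemma}

We write $\Phi(m)$ for this orbit. By its definition, $\Phi(m)$ is unchanged by a merge. It is also unchanged by an isotopy or an element of $N$, since these carry sequences of merges to sequences of merges. Before proving the lemma we show that it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{transitive}]
For a single curve, $\Phi$ is just its $N$-orbit. By Lemma~\ref{moves} it therefore suffices to check that $\Phi(m\cup o)=\Phi(m)$ when $o$ bounds a disk disjoint from $m$. Reduce $m$ to a curve $c$ using merging arcs that avoid the disk. Lemma~\ref{exists} then lets us merge $o$ with $c$, and the result is isotopic to $c$.
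\end{proof}

\begin{proof}[Proof of Lemma~\ref{unique}]
We use induction on the number $n$ of components, in the manner of Newman's diamond lemma \cite{newman}. There is nothing to prove for $n=1$. Suppose that $n\ge2$ and that $\Phi$ is well defined for multicurves with fewer than $n$ components. For merging arcs $\alpha$ and $\beta$ of an $n$-component multicurve $m$, write $\alpha\sim\beta$ if $\Phi(m_\alpha)=\Phi(m_\beta)$. We must show that this always holds. We may perturb arcs to be transverse and to have distinct endpoints. There are four cases, and each is proved for all such $m$ before the next is considered.

\medskip
\noindent
({\it i\/}) \emph{The arcs are disjoint and join different pairs of components.} Then $\beta$ is a merging arc for $m_\alpha$, and $\alpha$ is a merging arc for $m_\beta$. The two merges give the same multicurve, so $\alpha\sim\beta$.

\medskip
In the next two cases $\alpha$ and $\beta$ are disjoint and both join $c_1$ to $c_2$. We write
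\[
m=c_1\cup c_2\cup r,\qquad m_\alpha=c_\alpha\cup r,\qquad m_\beta=c_\beta\cup r,
\]
where $r$ is the union of the remaining components.

\medskip
\noindent
({\it ii\/}) \emph{The arcs are on opposite sides,} say $\alpha$ on the left and $\beta$ on the right. A regular neighborhood $Z$ of $c_1\cup c_2\cup\alpha\cup\beta$ has boundary $c_\alpha\cup c_\beta$, and lies on the right of $c_\alpha$ and on the left of $c_\beta$. If $r$ is empty, Corollary~\ref{disjoint} gives $\alpha\sim\beta$.

Otherwise $m_\alpha$ has at least two components, and they are not all homologous because $[m_\alpha]$ is primitive. By Lemma~\ref{exists} the multicurve $r\cup\partial Z$ has a merging arc $\gamma$. This arc lies outside the plain region $Z$. From outside $Z$, the curve $c_\alpha$ can be reached only from the left and $c_\beta$ only from the right, so at least one end of $\gamma$ is on $r$. If the other end is on $\partial Z$, prolong it to $c_1\cup c_2$, avoiding $\alpha$ and $\beta$. Now $\gamma$ is a merging arc for $m$, and ({\it i\/}) gives $\alpha\sim\gamma\sim\beta$.

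\medskip
\noindent
({\it iii\/}) \emph{The arcs are on the same side,} say the left. Let $Z$ be the union of collars on the left of $c_1$ and $c_2$ with narrow bands along $\alpha$ and $\beta$. This is a sphere with four boundary curves $c_1,c_2,e_1,e_2$. Orient $e_1$ and $e_2$ so that $Z$ is on their right, and put $m'=e_1\cup e_2\cup r$, another multicurve with $n$ components. Each of $c_\alpha$ and $c_\beta$ cuts $Z$ into two pairs of pants, one containing $c_1\cup c_2$ and the other containing $e_1\cup e_2$. Hence $m_\alpha$ and $m_\beta$ are also obtained from $m'$ by merges along arcs in $Z$.

Suppose first that $r\cup\partial Z$ has a merging arc $\gamma$ outside $Z$. From outside, the $c_i$ can be reached only from the right and the $e_j$ only from the left, so $\gamma$ does not join a $c_i$ to an $e_j$. It is therefore a merging arc for $m$ or for $m'$. It is disjoint from the two arcs in $Z$ that turn this multicurve into $m_\alpha$ and $m_\beta$. If it joins the same components as they do, then it does so on the opposite side. Applying ({\it i\/}) or ({\it ii\/}) twice gives $\Phi(m_\alpha)=\Phi(m_\beta)$.

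We may thus assume that all regions of $r\cup\partial Z$ other than $Z$ are plain. Start at $c_1$ and enter the region on its right. If this region has a second boundary curve, cross that curve into the next region, and keep going in the same way. All curves we meet are homologous, and each is reached from its left. No curve is met twice, since each determines its predecessor and the curves $c_1,c_2$ have $Z$ on their left. So we either stop in a region with only one boundary curve, or arrive at one of the $e_j$, say $e_1$. In other words,
\[
[c_1]=0\qquad\text{or}\qquad[c_1]=[e_1].
\]

Shrinking the boundary curves of $Z$ to punctures, with $e_2$ at infinity, gives the picture below. Let $d$ be the indicated curve enclosing $c_1$ and $e_1$.

\begin{center}
\begin{tikzpicture}[scale=1.6,thick]
\draw (0,0) arc (180:0:1);
\draw (0,0) arc (180:360:1);
\draw[dashed] (0.5,0) ellipse (0.95 and 0.5);
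\draw[dotted] (1,0)--(2,0);
\foreach \x in {0,1,2} \fill (\x,0) circle (1.4pt);
\node[left] at (0,0) {$c_1$};
\node[left] at (1,0) {$e_1$};
\node[right] at (2,0) {$c_2$};
\node[above] at (1,1) {$\alpha$};
\node[below] at (1,-1) {$\beta$};
\node[left] at (-0.45,0) {$d$};
\end{tikzpicture}
\end{center}

\noindent
The two half-twists along $d$ take the dotted segment from $e_1$ to $c_2$ to the arcs $\alpha$ and $\beta$. So $T_d$ or its inverse takes $\alpha$ to $\beta$, and hence takes $m_\alpha$ to $m_\beta$. Now $[d]=\pm([c_1]-[e_1])$. If $[c_1]=[e_1]$, then $T_d\in N$. If $[c_1]=0$, then $T_d^{}T_{e_1}^{-1}\in N$, and this element has the same effect as $T_d$ on $m_\alpha$ and $m_\beta$, since these are disjoint from $e_1$. In both cases $\alpha\sim\beta$.

\medskip
\noindent
({\it iv\/}) \emph{The arcs cross.} We now know that disjoint merging arcs are equivalent. Suppose first that $\alpha$ and $\beta$ are on the same side. We induct on the number of crossings, using a familiar surgery on arcs; compare \cite{hatcher,hpw}. Starting from an endpoint of $\beta$, follow $\beta$ until it first meets $\alpha$. Then follow $\alpha$ to an endpoint that is not on the component where we started. This is possible because the ends of $\alpha$ lie on different components. A small push turns this path into a merging arc $\gamma$, on the same side as $\alpha$ and $\beta$, that is disjoint from $\alpha$ and crosses $\beta$ fewer times than $\alpha$ does. Thus $\alpha\sim\gamma\sim\beta$.

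Finally, suppose that $\alpha$ and $\beta$ are on opposite sides. Since they cross, they lie in the same region. The arc $\beta$ joins two different boundary circles of this region, so does not separate it. Hence some merging arc $\gamma$ disjoint from $\beta$ joins the same two boundary circles as $\alpha$. Then $\alpha\sim\gamma$ because these arcs are on the same side, and $\gamma\sim\beta$ because these are disjoint.
\end{proof}

\section{The induction on genus}
\label{sec:induct}

\begin{proof}[Proof of Theorem~\ref{main}]
The mapping class group of the sphere is trivial, so let $g\ge1$ and assume the theorem in genus $g-1$. Let $f$ be a diffeomorphism representing an element of $\I(S)$. To show that this element lies in $N$, we are free to change $f$ by isotopies and by composition with elements of $N$.

Choose oriented curves $a$ and $b$ meeting transversely in one point. By Theorem~\ref{transitive} we may assume $f(a)=a$. Then $f(b)$ is homologous to $b$ and crosses $a$ once, so by Lemma~\ref{dual} we may assume $f(b)=b$ as well. After an isotopy, $f$ is the identity on a regular neighborhood $U$ of $a\cup b$, a one-holed torus.

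Replace $U$ by a disk $D$ to obtain a closed surface $S'$ of genus $g-1$, with an induced diffeomorphism $f'$. The group $H_1(S')=H_1(S-U)$ injects into $H_1(S)$, so $f'$ lies in $\I(S')$. By induction it is isotopic to a product of separating twists, bounding pair maps and their inverses. We can choose the curves involved to miss $D$, and they then define maps of the same kinds on $S$. Composing $f$ with the inverse of this product, we may assume that $f'$ is isotopic to the identity.

Since $\pi_1(S')$ is generated by embedded loops, (P1) and (P2) now express $f$ as a product of powers of $T_{\partial U}$ and maps $T_e^{}T_{e'}^{-1}$, where $e$, $e'$ and $\partial U$ bound a pair of pants. The curve $\partial U$ separates $S$, so $[e]=\pm[e']$, and all these factors lie in $N$.
\end{proof}

For completeness we add Johnson's argument \cite{johnson} that separating twists are redundant in higher genus.

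\begin{prop}
\label{lantern}
For $g\ge3$, the group $\I(S)$ is generated by bounding pair maps.
\end{prop}

\begin{proof}
Let $c$ be a separating curve. One side of $c$ has genus at least $2$, so it contains a four-holed sphere bounded by $c$ and three nonseparating curves $d_1,d_2,d_3$. The lantern relation \cite[\S5.1]{fm} states that
\[
T_{y_1}T_{y_2}T_{y_3}=T_cT_{d_1}T_{d_2}T_{d_3}
\]
for certain curves $y_i$ in this sphere, where $y_i$, $c$ and $d_i$ bound a pair of pants. Since $[c]=0$, we have $[y_i]=\pm[d_i]$. Each $T_{d_i}$ commutes with all the twists in the relation, so $T_c$ is the product of the three bounding pair maps $T_{y_i}^{}T_{d_i}^{-1}$.
\end{proof}

\end{document}
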